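\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sefe}{\textsc{Sefe}}
\newcommand{\layered}{\textsc{Layered Planarity}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\boldmath#1}}

\title{Simultaneous Embeddings of $k$ Graphs\\ Need $\Theta(n^k)$ Crossings in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study drawings in which the right of two edges to cross depends only on the classes they belong to, such as their levels of importance or the snapshots of a stream in which they appear. The central example is the simultaneous embedding with fixed edges of $k$ graphs on $n$ vertices. For two graphs a constant number of crossings per pair of edges suffices, while for three or more the known general bound is exponential. We determine the worst case for every fixed $k\ge2$. Whenever a simultaneous embedding exists, there is one with $O(n^{k-2})$ crossings per pair of edges and $O(n^k)$ crossings in total, and both bounds are tight. As a consequence, every crossing rule on a fixed number of importance levels admits drawings of polynomial size on all its positive instances.
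\end{abstract}

\section{Introduction}

A network that changes over time, or that carries several kinds of connections, can rarely be shown without crossings. One then has to decide which crossings are harmless. For instance, two edges that are never on the screen together may cross at no cost. A drawing that obeys such a rule is only useful, however, if its size is reasonable.

Angelini and Bekos~\cite{ab} proposed a framework for these rules, in which every edge has a weight and the weights of two edges decide whether they may cross. They gave a testing algorithm for a rule with three levels of importance, under a biconnectivity assumption. They also asked for a study of more levels, and of the connection with simultaneous embeddings. With arbitrarily many weights, their framework contains \textsc{Weak Realizability}~\cite{kra}, where drawings can be very large. Kratochv\'il and Matou\v{s}ek~\cite{km} found instances with $m$ edges that force $2^{\Omega(m)}$ crossings, and Schaefer and \v{S}tefankovi\v{c}~\cite{ss} proved that $m2^m$ crossings always suffice. The exponential examples use an unbounded number of classes of edges. It is natural to ask whether a few classes can already cause the same explosion.

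This question is best known for \textsc{Simultaneous Embedding with Fixed Edges} (\sefe); see~\cite{bkr} for a survey. Here $k$ graphs must each be drawn without crossings, using a single point for each shared vertex and a single curve for each shared edge. The problem is NP-complete for $k\ge3$, and for unbounded $k$ it is equivalent to \textsc{Weak Realizability}~\cite{gas}. For $k=2$, Chan et al.~\cite{chan} showed that $24$ crossings per pair of edges suffice, Grilli et al.~\cite{gri} showed that a constant number of bends per edge suffice, and Frati, Hoffmann, and Kusters~\cite{fhk} improved the constants. For three graphs with arbitrary intersections, we know of no earlier bound below the exponential one. The same issue arises for the phantom crossings of Chimani, J\"unger, and Schulz~\cite{cjs}. Their number can be exponential when $k$ is unbounded, and the case of fixed $k$ is raised in Schaefer's survey~\cite{sch}.

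Our main contribution is the exact order of growth for every fixed $k\ge2$. \emph{If $k$ graphs on $n$ vertices have a \sefe, then they have one with $O(n^{k-2})$ crossings per pair of edges, and hence with $O(n^k)$ crossings in total} (Section~\ref{sec:upper}). Both bounds are attained, already when the graphs are consecutive snapshots of a stream (Section~\ref{sec:lower}). We prove the upper bound for a more general problem. It also yields polynomial bounds for phantom crossings and for every rule on a fixed number of weights (Section~\ref{sec:formulation}).

Some of our tools come from earlier work. Matou\v{s}ek, Sedgwick, Tancer, and Wagner~\cite{mstw} had the idea of untangling two systems of curves by a homeomorphism obtained from a simultaneous embedding of two graphs; Lemma~\ref{lem:untangle} is a variant of their planar result. Grouping curves into bundles is standard, and our way of refining a corridor resembles the expansions used for weak embeddings~\cite{aft,cdpp}. The lower bound develops the folding idea of~\cite{km}. The new ingredient is an induction on the number of graphs that may use one place of the drawing, in which each step costs a single factor of $n$.

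Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:conclusions} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and multiple edges, except for the input graphs of \sefe, which are simple. A \emph{drawing} maps the vertices to distinct points of the sphere, and the edges to simple curves (closed, for loops) that pass through no vertex. All curves are piecewise linear and in general position. Adjacent edges may cross, and two edges may cross repeatedly. The \emph{rotation system} records the cyclic order of the edges at each vertex. We write $[k]=\{1,\dots,k\}$.

A \emph{surface} is compact, oriented, and has a boundary. It is \emph{planar} if each of its components embeds in the sphere. An \emph{arc} is a simple curve that meets the boundary exactly in its two endpoints. Cutting along an arc increases the Euler characteristic $\chi$ by one. A connected surface $P$ can be cut into a single disk along $1-\chi(P)$ disjoint arcs, and these can be chosen to avoid any given finite family of disjoint closed boundary intervals.

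The \emph{thickening} of a graph with a rotation system is the surface that has a disk, called a \emph{node}, for each vertex, and a rectangle, called a \emph{link}, for each edge. The \emph{midline} of a link is the arc that cuts it across, halfway between its ends.

Embeddings of two planar graphs are \emph{compatible} if they induce the same embedding on the common subgraph, including the relative positions of its components. We use the following result of Chan et al.~\cite[Theorem~2]{chan}: \emph{any two compatible embeddings are realized by a \sefe{} in which each private edge of the first graph intersects each private edge of the second at most $24$ times.}

\begin{lemma}\label{lem:untangle}
There is an absolute constant $b\ge1$ with the following property. Let $Y$ be a connected planar surface and let $T$ be a finite set of disjoint arcs in $Y$. Let $Q$ be a graph embedded in $Y$ that meets $\partial Y$ only in vertices and avoids the endpoints of $T$. Then there is a homeomorphism $\varphi$ of $Y$, fixing $\partial Y$ pointwise, such that the vertices of $\varphi(Q)$ avoid $T$ and each edge of $\varphi(Q)$ crosses each arc of $T$ at most $b$ times.
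\end{lemma}
\begin{proof}
Place $Y$ in the sphere, with the point at infinity in a hole. Turn $\partial Y$ into a simple graph $B$ whose vertices include the endpoints of $T$ and the boundary vertices of $Q$. Subdivide each arc of $T$ and each edge of $Q$ twice. Let $H_1=B\cup T$ and $H_2=B\cup Q$, and add private paths in $Y$ to make both plane graphs connected. Their embeddings are compatible, so the result of Chan et al.\ gives a new drawing of the two.

Since $H_j$ is connected, an orientation-preserving homeomorphism $\psi_j$ of the sphere takes its old drawing to its new one, and we can choose $\psi_1=\psi_2$ on $B$. The two maps then send each hole of $Y$ to the same disk, so $\psi_1(Y)=\psi_2(Y)$. The restriction of $\psi_1^{-1}\circ\psi_2$ to $Y$ has the required property with $b=3\cdot3\cdot24$.
\end{proof}

\section{Problem Formulation \& Relationships to Other Problems}\label{sec:formulation}

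We work with one problem that covers both simultaneous embeddings and levels of importance. An instance of \layered{} with $k$ \emph{layers} consists of a graph $G$, a nonempty \emph{type} $\tau(e)\subseteq[k]$ for each edge $e$, and a reflexive symmetric relation $\sim$ on $[k]$. We put $t_e=|\tau(e)|$. Two edges $e,f$ \emph{conflict} if $i\sim j$ for some $i\in\tau(e)$ and $j\in\tau(f)$. In particular, edges whose types intersect conflict, and every edge conflicts with itself. A drawing is \emph{valid} if no two conflicting edges cross.

Let $X_k(m)$ be the least number such that every valid drawing of an instance with $k$ layers and at most $m$ edges can be replaced by a valid drawing with the same rotation system and at most $X_k(m)$ crossings. Theorem~\ref{th:upper} will show that $X_k(m)=O(m^k)$ for every fixed $k$.

To express \sefe, let $G=G_1\cup\dots\cup G_k$, let $\tau(e)=\{i: e\in G_i\}$, and let $\sim$ be equality. The valid drawings are then exactly the simultaneous embeddings with fixed edges. Streams in which each edge keeps its curve while it is alive, as in~\cite{dr}, give instances in which every type is an interval.

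In the framework of~\cite{ab}, the natural choice is one layer for each weight. The only obstacle is that two edges of the same weight may be allowed to cross. We call such a weight \emph{free}.

\begin{theorem}\label{th:levels}
Let a graph have $m$ edges with $k$ distinct weights, and let an arbitrary symmetric rule on the weights specify the allowed crossings. If some drawing obeys the rule, then one does so with at most $m^2X_k(4m)+m^3$ crossings. If no weight is free, $X_k(m)$ crossings suffice.
\end{theorem}
\begin{proof}
Take one layer per weight, and let $i\sim j$ if $i=j$ or the rule forbids these weights to cross. This proves the last statement.

In general, take a drawing that obeys the rule, and remove a small disk around each vertex. The edges of a free weight form a plane graph, whose leaves are their ends and whose other vertices are their mutual crossings. Choose a minimal subgraph that connects the two ends of each of these edges. It is a forest whose leaves are these ends. Replace the edges of this weight by the maximal unbranched paths of the forest, turning its branch points into vertices. Doing this for all free weights gives a valid drawing with at most $4m$ edges and at most $2m$ new vertices.

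Redraw it with at most $X_k(4m)$ crossings, and draw each removed edge alongside its path in the forest. Each crossing gives rise to at most $m^2$ allowed crossings. In addition, two edges of the same free weight cross at most once near each branch point.
\end{proof}

The simultaneous crossing number~\cite{cjs} concerns drawings of $G_1\cup\dots\cup G_k$ that need not be valid. A crossing is \emph{proper} if its two edges lie in a common graph $G_i$, and \emph{phantom} otherwise. Only proper crossings are minimized.

\begin{theorem}\label{th:phantom}
A drawing of $k$ graphs with $m$ edges in their union and $x$ proper crossings can be replaced by one with the same proper crossings and at most $X_k(m+2x)$ phantom crossings.
\end{theorem}
\begin{proof}
Turn each proper crossing into a vertex, and let the pieces of an edge inherit its type. This is a valid drawing with $m+2x$ edges. Redraw it with the same rotation system, and turn the new vertices back into crossings. Each edge is again a simple curve, because its pieces conflict with each other.
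\end{proof}

Comparison with a straight-line drawing shows that an optimal drawing has $x\le km^2$, even if crossings are counted once for each graph containing them. For fixed $k$, polynomially many phantom crossings therefore suffice in an optimal drawing.

\section{Drawings with Few Crossings}\label{sec:upper}

\subsection{High-Level Description of the Construction}

Fix $k$ and the relation $\sim$. We regard the edges as curves in a system of corridors, each of which admits only certain layers.

A \emph{network} $N$ is a thickened graph in which every node and link $x$ has a \emph{list} $\lambda(x)\subseteq[k]$, subject to two conditions.
\begin{enumerate}[N.1]
\item The list of a link is contained in the lists of its end nodes.
\item For each $j\in[k]$, the nodes and links whose lists contain $j$ form a planar surface.
\end{enumerate}
The surface $N$ as a whole need not be planar.

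A \emph{routing} is a finite set of arcs in $N$, called \emph{routes}, each with a nonempty type. Their endpoints, the \emph{terminals}, are distinct points of $\partial N$ that lie on nodes and outside the links. The routing is \emph{valid} if conflicting routes do not cross, and each route meets only nodes and links whose lists contain its type. A route \emph{traverses} a link each time it crosses its midline. By shrinking the links towards their midlines, we may assume whenever convenient that the routes meet each link in disjoint segments running from end to end. The \emph{size} of $N$ is the number of links plus the number of terminals.

Let $b$ be as in Lemma~\ref{lem:untangle}, and put
\[
a=2b,\qquad K_c=25a^2\cdot51^c .
\]
Suppose that $N$ has size at most $s$ and that all its lists have at most $c$ elements. Starting from any valid routing, we will find a valid routing with the same terminals and types that meets two requirements.
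\begin{enumerate}[R.1]
\item Each route $e$ traverses each link $g$ at most $a\,(K_cs)^{|\lambda(g)|-t_e}$ times.
\item Any two routes $e,f$ cross at most $(K_cs)^{c+1-t_e-t_f}$ times.
\end{enumerate}

The proof is by induction on $c$. Consider a maximal connected part $Y$ of $N$ in which all lists equal one set $C$ of size $c$, and choose a layer $i\in C$. The routes of this layer may enter $Y$ any number of times. However, they do not cross each other, so their pieces in $Y$ form only $O(s)$ parallel bundles. A bundle that leaves $Y$ does so through a link with a shorter list, and so carries fewer than $c$ layers. The rest of $Y$ does not need layer $i$. We therefore lift each bundle onto a bridge of its own, and obtain a network $N'$ of size $O(s)$ in which all lists are shorter than $c$.

After the induction has been applied to $N'$, we put $N'$ back into $N$. By Lemma~\ref{lem:untangle}, this can be done so that each new link traverses each old link $O(1)$ times. Thus one element of a list costs one factor of $s$, which gives R.1. New crossings appear only under the bridges. The layers on a bridge and those under it are disjoint subsets of $C$, so the two exponents in R.1 add up to at most $c-t_e-t_f$. Summing over the $O(s)$ bridges gives R.2.

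\subsection{Detailed Description of the Construction}

Let $N$ be a network of size at most $s$, where $s\ge1$, with a valid routing and with lists of at most $c\ge1$ elements. A node or link is \emph{heavy} if its list has exactly $c$ elements, and \emph{light} otherwise. A \emph{district} is a component of the union of the heavy nodes and links. By N.1, all nodes and links of a district have the same list. By N.2, a district is planar.

The \emph{ports} of a district $Y$ are the intervals along which light links are attached to it, and a short boundary interval around each terminal in $Y$. The list of a port is the list of its link, or the type of the route ending there, respectively. A \emph{pass} is a component of the intersection of a route with $Y$. Its \emph{itinerary} consists of its first port, the sequence of directed links that it traverses, and its last port. We identify an itinerary with its reverse.

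\step{Removing U-turns.} A \emph{U-turn} is a piece of a route inside a node that has both endpoints on the same end of the same link. If there is one, choose one whose endpoints bound an inclusion-minimal interval of that link end. Any other piece with an endpoint inside this interval must cross the U-turn, by minimality. Its route therefore does not conflict with the route of the U-turn. We pull the U-turn back through the link, so that it turns just inside the node at the other end. It now crosses only routes that pass through the interval, so the routing stays valid. The total number of traversals has decreased.

We may thus assume that there are no U-turns. Itineraries then never retrace a link immediately. It follows that two passes have the same itinerary if they are homotopic with their ends sliding in the ports. It also follows that no pass is homotopic into a port, and that no itinerary reads the same in both directions.

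\step{Forming bundles.} Next we bring together the passes that have the same itinerary.

\begin{lemma}\label{lem:bundle}
The routing can be changed, keeping its validity, its terminals, and all itineraries, so that passes with the same itinerary run side by side. That is, they are parallel segments in a thin rectangle whose short sides lie in ports, and any other pass meets this rectangle only in segments joining its two long sides.
\end{lemma}
\begin{proof}
A \emph{strand} is a traversal of a heavy link by a pass, or an end of a pass in a port. Direct each heavy link arbitrarily, and direct each port into its district. A strand then splits the itinerary of its pass into a \emph{future} and a \emph{past}. We order the strands of each link and each port from left to right, as follows.

If two strands have different futures, follow them to the first node that they leave by different exits. The strand whose exit is further to the left, seen from their common entry, is placed to the left. If their futures agree and their pasts differ, do the same backwards, with left and right interchanged. If both agree, the strands occupy the same position on two passes with the same itinerary. Fix one direction for each itinerary. Relative to this direction, keep the order that the two passes had in their first port. These rules are lexicographic, so they define a linear order.

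For two strands of conflicting routes, including two strands of one route, the new order agrees with the old one. Indeed, such strands cannot change sides while they follow the same links and nodes. Their old order is thus the one dictated by their exits, or by their first port.

Place the strands in the new order. View each heavy node as a convex disk, and reconnect the strands inside it by straight chords. Two chords cross only if their endpoints alternate on the boundary. For conflicting routes the relative order of the endpoints is unchanged, so their chords do not cross. Inside each light link, next to each of its ports, join the old positions to the new ones by straight segments. Again, no conflicting routes cross, and each route is simple.

Finally, corresponding strands of passes with the same itinerary are consecutive and consistently ordered in every link and port. These passes can therefore be drawn side by side.
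\end{proof}

Consider now a district $Y$ with list $C$, with $\ell$ links, and with $p$ ports. Choose any $i\in C$. A \emph{bundle} is the rectangle of an itinerary that is followed by at least one pass whose type contains $i$. Such passes conflict with each other, so the bundles are pairwise disjoint. A bundle may also contain passes whose types do not contain $i$.

\begin{lemma}\label{lem:count}
The number $q$ of bundles in $Y$ is at most $6(p+\ell)$.
\end{lemma}
\begin{proof}
Assume $q\ge1$, and cut $Y$ along one pass from each bundle. The Euler characteristics of the pieces sum to $\chi(Y)+q$, and only disks contribute positively. The pieces have $2q$ sides along the cuts in total.

At most $2p$ pieces contain an endpoint of a port. In any other disk piece, the parts of the boundary between the cut sides lie inside ports. Such a piece has at least three cut sides: with one, a pass would be homotopic into a port, and with two, two bundles would have the same itinerary. (The two sides cannot come from a single pass, since then the piece would be the only one, and would contain the endpoints of the ports.) Hence $\chi(Y)+q\le2p+2q/3$. As $\chi(Y)\ge-\ell$, we get $q\le6p+3\ell$.
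\end{proof}

\step{Building the new network.} Cut the bundles out of $Y$, and let $P$ be one of the remaining pieces. The \emph{contacts} of $P$ are the long sides of bundles on its boundary, and the maximal subintervals of ports on its boundary that contain an end of a pass. Shrink the contacts slightly, so that they are disjoint but still contain all the points where passes meet $\partial P$. Cutting $P$ into a disk along arcs that avoid the contacts exhibits it as one node with $1-\chi(P)$ loops.

We define a graph $Q$, drawn in $Y$. It has one vertex in each piece $P$, and one vertex at the midpoint of each port. Its edges are:
\begin{itemize}
\item the loops of each piece;
\item for each contact lying in a port, an \emph{access edge} from the vertex of the piece to the vertex of the port;
\item for each bundle, a \emph{bridge} $\alpha$ that runs along it and joins the vertices of its ports;
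\item for each bundle, an \emph{underpass} $\alpha^*$ that runs across it and joins the vertices of the pieces on its two sides.
\end{itemize}
The only crossings of $Q$ are one between each bridge and its underpass. Let $L_\alpha$ be the union of the types of the passes in the bundle of $\alpha$, and note that $i\in L_\alpha$. We assign lists as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Element of $Q$ & List\\
\midrule
vertex of a piece, or loop & $C\setminus\{i\}$\\
vertex of a port & the list of the port\\
access edge & the list of its port, minus $i$\\
bridge $\alpha$ & $L_\alpha$\\
underpass $\alpha^*$ & $\{j\in C: j\not\sim l\text{ for all }l\in L_\alpha\}$\\
\bottomrule
\end{tabular}
\end{center}
Since $\sim$ is reflexive,
\begin{equation}\label{eq:disjoint}
\lambda(\alpha)\text{ and }\lambda(\alpha^*)\text{ are disjoint subsets of }C,\quad\text{and so}\quad|\lambda(\alpha)|+|\lambda(\alpha^*)|\le c .
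\end{equation}

If both ports of a bundle are terminals, the bundle contains just one pass, which is an entire route. We call this route \emph{finished}. It will simply be drawn along its bridge.

To obtain $N'$, replace every district $Y$ by the thickening of its graph $Q$, using the rotation system of the drawing of $Q$. Bridges and underpasses are disjoint in this thickening. Attach each light link, and each terminal, to the node of its port. Then discard the finished routes, their bridges, and the nodes of their terminals. No other edge of $Q$ is incident to these nodes.

\begin{lemma}\label{lem:network}
$N'$ is a network whose lists have at most $c-1$ elements, and the unfinished routes have a valid routing in it. Over all districts, the graphs $Q$ have at most $50s$ edges, of which at most $12s$ are bridges. In particular, $N'$ has size at most $51s$.
\end{lemma}
\begin{proof}
Condition N.1 follows from the table, because every pass in a bundle uses both of its ports. For N.2, map the thickening of each $Q$ onto a thin neighborhood of its drawing in $Y$. By~\eqref{eq:disjoint}, the part of $N'$ whose lists contain $j$ is mapped injectively. Its image lies in the corresponding part of $N$, which is planar.

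A route $e$ with $t_e=c$ meets only nodes and links with list $\tau(e)$. It thus lies in one district, contains the chosen layer $i$ in its type, and is finished. Hence the nodes of all remaining ports have lists with fewer than $c$ elements. By N.1, so do the remaining bridges. All other new lists omit $i$.

Send each pass in a bundle over the bridge of that bundle. Every other pass has a type contained in $C\setminus\{i\}$. It keeps its course through the pieces, uses access edges at its ends, and uses $\alpha^*$ whenever it crosses the bundle of $\alpha$. In the last case it crosses every pass in that bundle and so conflicts with none of them, which means that its type is contained in $\lambda(\alpha^*)$. No crossing has been added, so this routing is valid.

A district has at most $1-\chi(Y)\le\ell$ loops, at most $p+2q$ access edges, $q$ bridges, and $q$ underpasses. By Lemma~\ref{lem:count}, these are at most $25(p+\ell)$ edges. The sum of $p+\ell$ over all districts is at most $2s$, which gives the stated bounds.
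\end{proof}

\step{Returning to the old network.} Take \emph{any} valid routing of the unfinished routes in $N'$. Let $x'(e,f)$ be the number of crossings of $e$ and $f$ in it, and let $\mu_e(h)$ be the number of times $e$ traverses a link $h$. For a finished route $e$, put $x'(e,f)=0$, and let $\mu_e$ be $1$ on its own bridge and $0$ elsewhere.

For each district $Y$, turn the crossings of $Q$ into vertices, which splits each edge into at most two. Apply Lemma~\ref{lem:untangle} to this graph and to the midlines of the links of $Y$. The resulting homeomorphism $\varphi$ preserves the rotation system and the crossings of $Q$. Each edge of $\varphi(Q)$ crosses each midline at most $2b=a$ times.

Map the thickening of $Q$ onto a thin neighborhood of $\varphi(Q)$, and draw the finished routes along their bridges. This gives a routing in $N$ with the original terminals. It respects the lists, since all the lists of $Q$ are subsets of $C$. Its only new crossings are between a route on a bridge $\alpha$ and a route in $\alpha^*$. By the definition of $\lambda(\alpha^*)$, such routes do not conflict; in particular, they are different routes. The routing is therefore valid.

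In this routing, a route $e$ traverses each light link $g$ exactly $\mu_e(g)$ times. It traverses a link of a district with graph $Q$ at most
\begin{equation}\label{eq:traversals}
a\sum_{h\in E(Q)}\mu_e(h)
\end{equation}
times. The number of crossings of two routes $e,f$ is at most
\begin{equation}\label{eq:crossings}
x'(e,f)+\sum_{\text{bridges }\alpha}\bigl(\mu_e(\alpha)\,\mu_f(\alpha^*)+\mu_f(\alpha)\,\mu_e(\alpha^*)\bigr).
\end{equation}

\begin{lemma}\label{lem:induction}
Let $N$ be a network of size at most $s$, where $s\ge1$, whose lists have at most $c$ elements. If $N$ has a valid routing, then it has a valid routing with the same terminals and types that satisfies R.1 and R.2.
\end{lemma}
\begin{proof}
For $c=0$ there are no routes. For $c\ge1$, construct $N'$, apply the induction hypothesis to it with parameters $c-1$ and $51s$, and return to $N$. Put $M=K_cs=K_{c-1}\cdot51s$. For every route $e$, and every $h$ that is a link of $N'$ or a discarded bridge, we have
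\begin{equation}\label{eq:mu}
\mu_e(h)\le aM^{|\lambda(h)|-t_e}.
\end{equation}
For unfinished routes this is the induction hypothesis. For a finished route it holds because the list of its bridge is its type.

We check R.1. For light links it is~\eqref{eq:mu}. Let $g$ be a heavy link and let $e$ be a route that traverses it. If $e$ is finished, \eqref{eq:traversals} equals $a\le aM^{c-t_e}$. Otherwise $e$ uses only lists with at most $c-1$ elements in $N'$, and \eqref{eq:traversals} is at most
\[
a\cdot50s\cdot aM^{c-1-t_e}\le aM^{c-t_e},
\]
since $K_c\ge50a$.

We check R.2. Two routes that cross have disjoint types contained in a common list, so we may assume $t_e+t_f\le c$. By induction, $x'(e,f)\le M^{c-t_e-t_f}$. By \eqref{eq:disjoint} and \eqref{eq:mu}, each product in \eqref{eq:crossings} is at most $a^2M^{c-t_e-t_f}$. There are at most $24s$ products. Hence \eqref{eq:crossings} is at most
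\[
(1+24a^2s)\,M^{c-t_e-t_f}\le M^{c+1-t_e-t_f},
\]
since $K_c\ge25a^2$.
\end{proof}

Applying Lemma~\ref{lem:induction} directly to a drawing would give an exponent that is too large by one. The first step of the induction is cheaper than the others, because each of its bridges carries a single edge.

\begin{theorem}\label{th:upper}
Let an instance of \layered{} with $k$ layers and $m\ge1$ edges have a valid drawing. Then it has a valid drawing with the same rotation system in which any two edges $e,f$ cross at most
\[
a\,(4K_k\,m)^{\,k-t_e-t_f}
\]
times, where $a$ is an absolute constant and $K_k=2^{O(k)}$. In particular, for fixed $k$, any two edges cross $O(m^{k-2})$ times, and $X_k(m)=O(m^k)$.
\end{theorem}
\begin{proof}
Ignore isolated vertices, and remove a small open disk around each of the remaining $n\le2m$ vertices. The resulting surface is a single node with $n-1$ loops. Give all of them the list $[k]$. This is a network $N$ of size at most $4m$, and the edges form a valid routing in it.

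Construct $N'$ with $c=k$. There is one district, and all its ports are terminals, so every bridge belongs to a finished route. Apply Lemma~\ref{lem:induction} to $N'$ with parameters $k-1$ and $51\cdot4m$, and return to $N$. Put $M=4K_km$. If $t_e+t_f>k$, the edges conflict and do not cross. Otherwise we evaluate~\eqref{eq:crossings}.

If neither route is finished, the sum vanishes, and $x'(e,f)\le M^{k-t_e-t_f}$ by R.2. If $e$ is finished, with bridge $\alpha$, and $f$ is not, the only term is $\mu_f(\alpha^*)$. Here $|\lambda(\alpha^*)|\le k-t_e$ by~\eqref{eq:disjoint}, so R.1 bounds this term by $aM^{k-t_e-t_f}$. Two finished routes do not cross.

Finally, put the disks back and join each terminal radially to its vertex. The terminals have not moved, so the rotation system is unchanged.
\end{proof}

\section{Instances with Many Crossings}\label{sec:lower}

We now show that the exponent in Theorem~\ref{th:upper} cannot be reduced. Fix $k\ge2$ and an even $q\ge2$. We build graphs $G_1,\dots,G_k$ from four kinds of edges:
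\begin{itemize}
\item \emph{walls}, which belong to all the graphs;
\item \emph{doors} of stage $t$, for $1\le t\le k$, which belong to $G_1,\dots,G_t$;
\item \emph{threads} of stage $t$, for $2\le t\le k$, which belong to $G_t,\dots,G_k$;
\item \emph{braces}, which belong only to $G_1$.
\end{itemize}
Thus a thread may cross exactly the braces and the doors of earlier stages.

The walls and doors form nested biconnected plane graphs $B_1\subset\dots\subset B_k$, called \emph{boxes}. The outer cycle of $B_t$ consists of walls and of two disjoint doors of stage $t$, its \emph{entrance} and its \emph{exit}. We also write $B_t$ for the closed disk bounded by this cycle.

Box $B_1$ is a ladder with $q$ rungs. The rungs are the doors of stage $1$, the first and the last being the entrance and the exit. The other edges are walls.

For $t\ge2$, let $xx'$ be the entrance and $yy'$ the exit of $B_{t-1}$, where $x,y,y',x'$ appear in this order on its outer cycle. Outside $B_{t-1}$, add the paths
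\[
x,u_0,u_1,\dots,u_{q+1},x'\qquad\text{and}\qquad y,v_0,v_1,\dots,v_{q+1},y' .
\]
Together with the entrance and the exit, respectively, they bound two new faces, the \emph{left} and \emph{right chambers}. The edges $u_ju_{j+1}$ and $v_jv_{j+1}$, for $0\le j\le q$, are the doors of stage $t$. The other four new edges are walls. Let $\Delta_t$ be the disk formed by $B_{t-1}$ and the two chambers.

For each $j\in[q]$, add one more wall outside $\Delta_t$, namely $u_{j-1}u_{j+1}$ if $j$ is even and $v_{j-1}v_{j+1}$ if $j$ is odd. It bounds a triangular face, a \emph{pocket}, whose \emph{apex} is $u_j$ or $v_j$, respectively. This completes $B_t$. Its entrance is $u_0u_1$ and its exit is $v_qv_{q+1}$. The threads of stage $t$ are the edges $u_jv_j$, for $j\in[q]$.

Finally, put a new vertex in each face of the plane graph $B_k$, and join it by braces to all the vertices of that face. This makes $G_1$ a simple triangulation. The whole construction has $O(kq)$ vertices.

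\begin{theorem}\label{th:lower}
The graphs $G_1,\dots,G_k$ have a \sefe. In every \sefe, each of the $q$ threads of stage $k$ crosses each of the $q$ doors of stage $1$ at least $(q+1)^{k-2}$ times.
\end{theorem}
\begin{proof}
A \emph{tour} of $B_t$ is a simple curve that crosses into $B_t$ through its entrance, stays inside, and crosses out through its exit, avoiding all vertices, all walls, and all threads of stage at most $t$.

We first construct a \sefe. Draw $G_1$ as above. Box $B_1$ has a tour. Given a tour of $B_{t-1}$, draw the threads of stage $t$ as $q$ parallel copies of it, and extend them through the chambers to their endpoints. They cross only braces and doors of earlier stages. We can then obtain a tour of $B_t$ by running alongside these threads $q+1$ times, in alternating directions, and turning in the pockets. This completes the induction.

Now take any \sefe. The triangulation $G_1$ has a unique embedding on the sphere up to reflection, so the boxes, chambers, and pockets are as described. A thread $u_jv_j$ of stage $t$ cannot cross the boundary of $\Delta_t$, which consists of walls and doors of stage $t$. One of its ends is the apex of a pocket. If it ran outside $\Delta_t$, it would start in this pocket and could never leave it, which is impossible. Hence the threads of stage $t$ lie in $\Delta_t$. They are disjoint, so they divide $\Delta_t$ into \emph{corridors} $0,\dots,q$, where corridor $j$ has the doors $u_ju_{j+1}$ and $v_jv_{j+1}$.

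A tour of $B_t$ starts in corridor $0$ and ends in corridor $q$. It can change corridors only through pockets. The $j$-th pocket joins corridors $j-1$ and $j$, on the right for odd $j$ and on the left for even $j$. The tour therefore runs through each of the $q+1$ corridors from one door to the other. Each such run connects the two chambers within $\Delta_t$, so it contains a tour of $B_{t-1}$, possibly reversed. Thus every tour of $B_t$ contains $q+1$ disjoint tours of $B_{t-1}$.

A thread of stage $k$ connects the chambers of $\Delta_k$, and it crosses no wall or thread. So it contains a tour of $B_{k-1}$, and hence $(q+1)^{k-2}$ disjoint tours of $B_1$. Each of these crosses every rung of the ladder.
\end{proof}

Every edge in this construction belongs to an interval of the graphs, so the instance is a stream with $k$ snapshots. Adding copies of $G_1$ and $G_k$ shows that the exponent $k-t_e-t_f$ of Theorem~\ref{th:upper} is tight for all values of $t_e$ and $t_f$ with $t_e+t_f\le k$. We summarize the outcome for \sefe.

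\begin{theorem}\label{th:sefe}
Fix $k\ge2$. If $k$ graphs on $n$ vertices have a \sefe, then they have one with $O(n^{k-2})$ crossings per pair of edges and $O(n^k)$ crossings in total. Both bounds are tight in the worst case. Moreover, the drawing can be chosen polygonal, with $O(n^{k-1})$ bends per edge, on an $O(n^k)\times O(n^k)$ grid.
\end{theorem}
\begin{proof}
The union of the graphs has at most $3kn$ edges, so Theorem~\ref{th:upper} gives the upper bounds. Theorem~\ref{th:lower} with $q=\Theta(n)$ gives the lower bounds. For the last statement, turn all crossings into vertices and subdivide each resulting edge once. This yields a simple plane graph with $N=O(n^k)$ vertices, in which each original edge is a path of length $O(n^{k-1})$. Every such plane graph has a straight-line drawing with the same embedding on an $O(N)\times O(N)$ grid~\cite{fpp}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

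We determined how many crossings a simultaneous embedding of a fixed number of graphs may require. In particular, no fixed number of graphs, snapshots, or levels of importance can force the exponential drawings known from \textsc{Weak Realizability}. The result concerns the size of solutions; finding one remains NP-hard for three graphs.

Several questions are open. For rules on $k\ge3$ weights, Theorems~\ref{th:levels} and~\ref{th:upper} give $O(m^{k+2})$ crossings. The instances of Section~\ref{sec:lower} use $2k-1$ types for exponent $k$, so some rules on $k$ weights force $\Omega(m^{\lfloor(k+1)/2\rfloor})$ crossings. It would be interesting to read the exact exponent off a given rule. For \sefe, the worst-case number of bends per edge lies between $\Omega(n^{(k-2)/2})$ and $O(n^{k-1})$, where the lower bound holds because two edges with $\beta$ bends cross at most $(\beta+1)^2$ times. The constant hidden in Theorem~\ref{th:sefe} is $2^{O(k^2)}$, and we do not know its true dependence on $k$. Finally, one may ask whether polynomially many crossings suffice for arbitrarily long streams in which every edge is alive for a bounded time.

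\end{document}
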